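\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\Gr{\mathrm{Gr}}
\def\OGr{\mathrm{OGr}}
\def\LGr{\mathrm{LGr}}
\def\Pic{\mathrm{Pic}}
\def\Br{\mathrm{Br}}
\def\Sym{\mathrm{Sym}}
\def\Tr{\mathrm{Tr}}
\def\Trd{\mathrm{Trd}}
\def\Nrd{\mathrm{Nrd}}
\def\Nm{\mathrm{N}}

\begin{document}

\title[Zero-cycles on Mukai varieties]{Zero-cycles of degree one and rational points on Mukai varieties}
\author{Claude}
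\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the families of Mukai varieties of dimension at least four for which a zero-cycle of degree one guarantees a rational point, over all fields of characteristic zero. We also construct prime Fano threefolds over $\bQ$, of genus $2,\ldots,6$, $8$ and $9$, with a zero-cycle of degree one and no rational points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

By a theorem of Springer \cite{Spr}, a quadric with a point of odd degree has a rational point. For which other Fano varieties $X$ over a field $k$ does the implication
\begin{equation}
\label{eqn:S}
X \text{ has a zero-cycle of degree one} \quad\Longrightarrow\quad X(k)\neq\emptyset \tag{S}
\end{equation}
hold? It holds for intersections of two quadrics, by Amer and Brumer \cite[Corollary 18.7]{EKM}. For cubic hypersurfaces, it is the conjecture of Cassels and Swinnerton-Dyer. The case of cubic surfaces was recently settled by Alexeev and Schreieder \cite{AS}, after work of Coray \cite{Cor76} and Voisin \cite{Voi}. This completed the answer in dimension two: \eqref{eqn:S} is true for del Pezzo surfaces of degree $\neq 2$, and false in degree 2, see \cite{KM} and \cite[Remark 1.5]{AS}.

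We study this problem in characteristic zero for {\em Mukai varieties}, the smooth Fano varieties of dimension $n\ge 3$ with
$$
\Pic(X_{\bar k})=\bZ H,\qquad -K_X=(n-2)H.
$$
They are classified by $n$ and the genus $g$, where $H^n=2g-2$. For $7\le g\le 10$ and $n\ge 4$, Kuznetsov and Prokhorov \cite{KP-Mukai} showed that a rational point makes $X$ rational, or at least unirational if $(g,n)=(9,4)$. Our main result decides when a zero-cycle of degree one suffices to produce such a point.

\begin{theo}
\label{thm:main}
Fix $n\ge 4$ and a genus $g$ occurring in dimension $n$. Then \eqref{eqn:S} holds for all Mukai varieties of genus $g$ and dimension $n$, over all fields of characteristic zero, if and only if
$$
g\in\{7,9,10\},\qquad\text{or}\qquad g=8 \text{ and } n\ge 6.
$$
There are counterexamples over $\bQ$ for $g=8$ and $n=4,5$, and over $\bQ(t)$ for $g\le 6$.
\end{theo}

Combined with \cite{KP-Mukai}, this gives a numerical rationality criterion:

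\begin{coro}
Let $X$ be a Mukai variety over $k$ of dimension $n\ge4$, and of genus $7$, $9$ or $10$, or of genus $8$ with $n\ge 6$. If $(g,n)\neq(9,4)$, then $X$ is $k$-rational if and only if the degrees of its closed points have no common factor. For $(g,n)=(9,4)$, the same condition is equivalent to $k$-unirationality.
\end{coro}

In contrast, our fourfolds and fivefolds of genus 8 become rational over a quadratic and over a cubic extension of $\bQ$, and have no $\bQ$-points. Among Fano varieties of geometric Picard rank one, dimension $n\ge4$ and Fano index at least $n-2$, cubic hypersurfaces are now the only family for which \eqref{eqn:S} is undecided, see Remark~\ref{rema:dp}.

In dimension three, we prove:

\begin{theo}
\label{thm:three}
For each $g\in\{2,3,4,5,6,8,9\}$ there is a smooth prime Fano threefold $X$ of genus $g$ over $\bQ$ such that
\begin{itemize}
\item $X$ has a zero-cycle of degree one,
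\item $X(\bQ_p)=\emptyset$ for some prime $p$.
\end{itemize}
\end{theo}

Threefolds of genus 12 satisfy \eqref{eqn:S}, see Remark~\ref{rema:12}. We are unable to decide \eqref{eqn:S} for threefolds of genus 7 and 10.

In Section~\ref{sect:twist}, we realize Mukai varieties as linear sections of twisted homogeneous spaces. The positive part of Theorem~\ref{thm:main} is proved in Section~\ref{sect:points}. Its main ingredient is an analog of the Amer--Brumer theorem for pairs of hyperplanes on $\LGr(3,6)$, which we obtain from symplectic bundles on $\bP^1$. Section~\ref{sect:89} contains the counterexamples of genus 8 and 9, and Section~\ref{sect:small} those of smaller genus. For $g\le5$ these rely on familiar devices and are included for completeness; the failure of odd degree descent for quartics and for three quadrics is classical \cite{Cor76}, \cite{Cas}, \cite{Cor80}.

\section{Generalities}
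\label{sect:gen}

\subsection*{Conventions}
All fields have characteristic zero, and $\bP(V)$ is the space of lines in $V$. We write $\bar X$, $\bar V$ for base changes to $\bar k$.

A variety with a zero-cycle of degree one has, for each prime $\ell$, a closed point of degree prime to $\ell$. If it is a Mukai variety, then $H$ is defined over $k$, since the obstruction in $\Br(k)$ is annihilated by the degree of every closed point.

\subsection*{Classification}
Over $\bar k$, Mukai varieties are described in \cite{Muk}, \cite{Mel}; see \cite{BKM} for complete proofs when $g\ge 6$. For $g\le 5$ they exist in every dimension $n\ge3$. They are sextic double covers of $\bP^n$ ($g=2$), quartics or double quadrics ($g=3$), and complete intersections of type $(2,3)$ and $(2,2,2)$. For $g=6$ they are quadric sections of linear sections of the cone over $\Gr(2,5)$, and $n\le 6$. For $7\le g\le 10$ they are transverse linear sections of a homogeneous space $\Sigma_g$:
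$$
\begin{tabular}{c|c|c|c}
$g$ & $\Sigma_g$ & $\dim$ & $\mathrm{Aut}$\\
\hline
7 & $\OGr_+(5,10)\subset\bP^{15}$ & 10 & $\mathsf{PSO}_{10}$\\
8 & $\Gr(2,6)\subset\bP^{14}$ & 8 & $\mathsf{PGL}_6$\\
9 & $\LGr(3,6)\subset\bP^{13}$ & 6 & $\mathsf{PSp}_6$\\
10 & $\mathsf G_2/P\subset\bP^{13}$ & 5 & $\mathsf G_2$
\end{tabular}
$$
Each $\Sigma_g$ is itself a Mukai variety. It is arithmetically Cohen--Macaulay, and its ideal is generated by quadrics. The only remaining case is $(g,n)=(12,3)$.

\subsection*{Specialization and Bertini}
We use two standard facts.
\begin{itemize}
\item Let $T$ be a smooth integral $k$-variety and $\mathcal X\to T$ a proper morphism. If the generic fiber has a rational point, then so does the fiber over every point of $T(k)$.
\item Let $Z$ be a finite reduced subscheme of a smooth projective variety $\Sigma$, and $\cL_1,\ldots,\cL_c$ line bundles, $c\le\dim\Sigma$, with all $\cI_Z\otimes\cL_i$ globally generated. Then general sections of these sheaves cut out a smooth subscheme of codimension $c$ containing $Z$.
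\end{itemize}
The first is the Lang--Nishimura lemma. The second is Bertini's theorem away from $Z$; at points of $Z$, the differentials of general sections are independent.

\section{Twisted Mukai models}
\label{sect:twist}

\subsection*{Descent of the embedding}
The uniqueness of the embedding into $\Sigma_g$ goes back to Mukai; for forms of genus 7, see also \cite{IKTT}. We give a direct proof of the descent statement that we need. It recovers the ambient space from the normal bundle, as in the extension theory of Zak and L'vovsky \cite{Lvo}.

\begin{lemm}
\label{lemm:van}
Assume $k=\bar k$. Let $X\subset\Sigma=\Sigma_g$, $7\le g\le10$, be a transverse linear section of dimension at least $4$. Then
$$
H^i(X,T_\Sigma(-m)|_X)=0,\qquad i=0,1,\quad m=1,2.
$$
\end{lemm}

\begin{proof}
Put $N=\dim\Sigma$. Since $X$ has codimension at most $N-4$, the Koszul complex reduces the claim to
$$
H^i(\Sigma,T_\Sigma(-l))=0,\qquad 0\le i\le N-3,\quad 1\le l\le N-2.
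$$
This group is dual to $H^{N-i}(\Sigma,\Omega^1(l-N+2))$. Let $i\ge2$. For $l<N-2$ it vanishes by the Akizuki--Nakano theorem. For $l=N-2$ it vanishes because $h^{1,q}(\Sigma)=0$ for $q\neq1$.

For $i\le1$ we apply Bott's theorem \cite{Bott}. Let $\alpha$ be the simple root and $\varpi$ the fundamental weight defining $\Sigma$, and $\rho$ the sum of all fundamental weights. An irreducible homogeneous bundle of weight $\lambda$ has $H^0\ne0$ only if $\lambda$ is dominant, and $H^1\neq0$ only if $s_\alpha(\lambda+\rho)$ is regular dominant.

For $g=7,8,9$, the bundle $T_\Sigma(-l)$ is irreducible of weight $\lambda=\theta-l\varpi$, where $\theta$ is the highest root. In each case $\theta$ is orthogonal to $\alpha$, and to some simple root $\beta$ adjacent to $\alpha$. Thus $\lambda$ is not dominant. The weight
$$
s_\alpha(\lambda+\rho)=\lambda+\rho+(l-1)\alpha
$$
pairs to $l-1$ with $\alpha^\vee$ and to at most $2-l$ with $\beta^\vee$, so it is not regular dominant.

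For $g=10$ we have $\varpi=\varpi_2$, and $T_\Sigma$ has an irreducible subbundle $\mathcal D$ of weight $3\varpi_1-\varpi_2$, with quotient $\cO(1)$. For $\mathcal D(-l)$ we get
$$
s_\alpha(\lambda+\rho)=(4-3l)\varpi_1+l\varpi_2.
$$
This settles $l\ge2$. For $l=1$ it gives $h^1(\mathcal D(-1))=1$, and hence $h^1(T_\Sigma(-1))=h^0(T_\Sigma(-1))$. The latter is zero since $\Sigma$ is not a projective space \cite{Wahl}.
\end{proof}

\begin{prop}
\label{prop:descent}
Let $X$ be a Mukai variety over $k$ with $7\le g\le10$ and $n\ge4$, such that $H$ is defined over $k$. Then there are $k$-vector spaces $B\subseteq V$ and a $k$-subvariety $\Sigma\subset\bP(V)$, projectively equivalent to $\Sigma_g$ over $\bar k$, such that
$$
X\simeq\Sigma\cap\bP(B).
$$
\end{prop}

\begin{proof}
Embed $X$ in $\bP(B)$, where $B=H^0(X,H)^\vee$, and let $\cN$ be the normal bundle. Put
$$
V:=H^0(X,\cN(-1)).
$$
The Euler sequence gives a $k$-linear map $B\to V$.

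Over $\bar k$, write $\bar X$ as a transverse section of a copy $\Sigma\subset\bP(V')$ of $\Sigma_g$. The section is linearly normal, so it is cut out by a subspace $\bar B\subseteq V'$. By transversality, $\bar\cN$ is the restriction of the normal bundle of $\Sigma$. Let $\hat T$ be the bundle of affine tangent spaces to $\Sigma$ along $\bar X$. We have exact sequences
\begin{gather*}
0\to\hat T\to V'\otimes\cO_{\bar X}\to\bar\cN(-1)\to0,\\
0\to\cO_{\bar X}(-1)\to\hat T\to T_\Sigma(-1)|_{\bar X}\to0.
\end{gather*}
By Lemma~\ref{lemm:van} and Kodaira vanishing, the map $V'\to\bar V$ is an isomorphism, compatible with the maps from $\bar B$, and
\begin{equation}
\label{eqn:N2}
H^0(\bar X,\bar\cN(-2))=0.
\end{equation}
We obtain a copy $\Sigma\subset\bP(\bar V)$ of $\Sigma_g$ with two properties:
\begin{itemize}
\item it meets $\bP(\bar B)$ transversally, in $\bar X$,
\item its affine tangent space $\hat T_x$ at each $x\in X(\bar k)$ is the kernel of the evaluation map $\bar V\to\bar\cN(-1)_x$.
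\end{itemize}
Every Galois conjugate $\Sigma'$ of $\Sigma$ has the same properties. It suffices to show that $\Sigma'=\Sigma$.

Let $I$ be the space of quadratic forms on $\bar B$ vanishing on $\bar X$. By the Cohen--Macaulay property, each $q\in I$ extends uniquely to quadratic forms $Q$ and $Q'$ on $\bar V$ vanishing on $\Sigma$ and $\Sigma'$, respectively. For $x\in X(\bar k)$, the linear forms $Q(x,\cdot)$ and $Q'(x,\cdot)$ agree on $\bar B$ and vanish on $\hat T_x$. They are equal, since
\begin{equation}
\label{eqn:trans}
\bar B+\hat T_x=\bar V.
\end{equation}
As $\bar X$ spans $\bP(\bar B)$, we get a linear map
$$
\delta:I\to\Sym^2(\bar V/\bar B)^\vee,\qquad q\mapsto Q-Q'.
$$

Suppose that $q$ is singular at $x$. Then $Q(x,\cdot)=0$ by \eqref{eqn:trans}. Evaluating $Q$ on an arc $x+\epsilon v+\epsilon^2w+\cdots$ in the cone over $\Sigma$, we find $Q(v)=0$ for all $v\in\hat T_x$. The same applies to $Q'$, so $\delta(q)=0$, again by \eqref{eqn:trans}. It follows that $\delta\otimes\cO_{\bar X}$ factors through the surjection of vector bundles
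$$
I\otimes\cO_{\bar X}\to\bar\cN^\vee(2).
$$
By \eqref{eqn:N2}, $\delta=0$. Thus $\Sigma$ and $\Sigma'$ are cut out by the same quadrics.
\end{proof}

\subsection*{Quaternionic Grassmannians}
Let $D$ be a quaternion algebra over $k$ and $M$ a free right $D$-module of rank 3. Let $\cH$ be the space of quadratic forms $h:M\to k$ with
$$
h(xd)=\Nrd(d)h(x),\qquad x\in M,\quad d\in D.
$$
Over $\bar k$, we have $\bar M=W\oplus W$ with $\dim W=6$, and $\bar\cH$ consists of the linear forms in $w_1\wedge w_2$. The variety $\Sigma_D$ of $D$-lines in $M$ is thus a form of $\Gr(2,6)$, with Pl\"ucker embedding
$$
\Sigma_D\subset\bP(\cH^\vee).
$$
If $L/k$ is an extension such that $D_L$ is a division algebra, then the $L$-points of $\Sigma_D$ are the lines $xD_L$ with $0\neq x\in M_L$. Such a point lies on the hyperplane defined by $h$ exactly when $h(x)=0$.

\begin{lemm}
\label{lemm:split}
Let $\Sigma$ be a $k$-form of $\Sigma_g$ with a zero-cycle of degree one. For $g=7,9,10$ it is the split form. For $g=8$ it is isomorphic to some $\Sigma_D$.
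\end{lemm}

\begin{proof}
We use the standard description of torsors under the groups in the table, and of the associated flag varieties \cite{KMRT}, \cite{MPW}. Let $L/k$ be an extension of odd degree with $\Sigma(L)\neq\emptyset$.

For $g=7$, the variety $\Sigma$ parametrizes one family of isotropic right ideals of reduced dimension 5 in an algebra $A$ of degree 10 with orthogonal involution. For $g=9$, it parametrizes isotropic right ideals of reduced dimension 3 in an algebra $A$ of degree 6 with symplectic involution. In both cases $A_L$ has odd index. Since $A$ has exponent at most 2, it is split. This settles $g=9$. For $g=7$, the involution is adjoint to a quadratic form which is hyperbolic over $L$, hence over $k$ by Springer's theorem.

For $g=10$, the variety $\Sigma$ parametrizes planes with zero multiplication in an octonion algebra. The norm form is isotropic over $L$, hence over $k$, so the algebra is split.

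For $g=8$, it parametrizes right ideals of reduced dimension 2 in an algebra $A$ of degree 6. A point of degree prime to 3 shows that the index of $A$ divides 2, that is, $A\simeq\mathrm{End}_D(M)$.
\end{proof}

The embedding in Proposition~\ref{prop:descent} is given by the complete linear system of the ample generator. In the situation of Lemma~\ref{lemm:split} it is therefore the standard embedding, up to a $k$-linear change of coordinates.

\section{Rational points}
\label{sect:points}

The linear sections in the next three propositions are arbitrary; we assume neither smoothness nor transversality.

\subsection*{The Lagrangian Grassmannian}
Springer lowers the degree of a point by lifting an isotropic vector to a vector of polynomials. We lift a Lagrangian subspace to a modification of the trivial symplectic bundle on $\bP^1$.

\begin{prop}
\label{prop:lg}
Let $W$ be a symplectic space of dimension $6$ over $k$, let $\omega_1,\omega_2\in\wedge^3W^\vee$, and put
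$$
X=\{\Lambda\in\LGr(3,W)\ \mid\ \omega_1|_\Lambda=\omega_2|_\Lambda=0\}.
$$
If $X$ has a point over an extension of odd degree, then $X(k)\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\Lambda\subset W_L$ be a point of $X$ over an extension $L/k$ of odd degree $m\ge3$. It suffices to find a point over an extension of smaller odd degree.

Choose a closed point $P\in\bP^1_k$ with residue field $L$. Regard $W_L/\Lambda$ as a sheaf supported at $P$, and put
$$
\cE:=\ker\left(W\otimes\cO_{\bP^1}\to W_L/\Lambda\right).
$$
This is a vector bundle of rank 6 and degree $-3m$. The symplectic form and both $\omega_i$ vanish on $\Lambda$, so they restrict to maps
$$
\psi:\wedge^2\cE\to\cO(-P),\qquad\omega_1,\omega_2:\wedge^3\cE\to\cO(-P).
$$
The map $\cE\to\cE^\vee(-P)$ induced by $\psi$ is injective, and both sides have degree $-3m$. Hence it is an isomorphism. Write
$$
\cE\simeq\cO(-d_1)\oplus\cdots\oplus\cO(-d_6),\qquad d_1\le\cdots\le d_6.
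$$
Self-duality gives $d_i+d_{7-i}=m$. Since $m$ is odd,
\begin{equation}
\label{eqn:d12}
d_1+d_2\le m-1.
\end{equation}
Therefore every map $\cO(-d_1-d_2)\to\cO(-P)$ is zero, and the subbundle
$$
\cU:=\cO(-d_1)\oplus\cO(-d_2)\subset\cE
$$
is isotropic. The rank two bundle $\cU^\perp/\cU$ has a perfect alternating pairing with values in $\cO(-P)$, so it has degree $-m$.

The trilinear forms induce a map of rank two bundles
$$
\phi:\det\cU\otimes(\cU^\perp/\cU)\to\cO(-P)^{\oplus2},\qquad
(u_1\wedge u_2)\otimes w\mapsto\big(\omega_i(u_1,u_2,w)\big)_{i=1,2}.
$$
Its determinant is a section of a line bundle of degree
$$
2(d_1+d_2)-m.
$$
This number is odd, and at most $m-2$ by \eqref{eqn:d12}. Hence $\det\phi$ vanishes at a closed point $y$ of odd degree at most $m-2$; if $\det\phi$ is identically zero, we take any $k$-point.

We have $y\neq P$, by comparing degrees. Thus the fiber $\cE_y$ is $W_{k(y)}$, with the original forms. A nonzero vector in the kernel of $\phi_y$ determines a subspace $\Lambda'$ of dimension 3 with
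$$
\cU_y\subset\Lambda'\subset\cU_y^\perp.
$$
It is Lagrangian, and both $\omega_i$ vanish on it. So $X(k(y))\neq\emptyset$.
\end{proof}

\subsection*{The spinor variety}
Here we look for a curve of genus one carrying divisors of coprime degrees. The same device appears in Swinnerton-Dyer's proof that quintic del Pezzo surfaces have rational points \cite{SD}.

\begin{prop}
\label{prop:spin}
Let $\Sigma\subset\bP(V)$ be the split spinor tenfold over $k$ and $B\subset V$ a subspace of dimension at least $10$. Then $\Sigma\cap\bP(B)$ has a $k$-point.
\end{prop}

\begin{proof}
Recall that
$$
V=k\oplus\wedge^2E\oplus\wedge^4E,\qquad E=k^5.
$$
The affine tangent space to $\Sigma$ at the pure spinor $1$ is $k\oplus\wedge^2E$. It meets $\Sigma$ in the cone over $\Gr(2,E)$ with vertex $1$. By homogeneity, the same description holds at every $k$-point. Moreover, $\Sigma$ meets the projectivization of $V_8:=\wedge^{\mathrm{even}}k^4\subset V$ in a smooth split quadric $Q$.

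Assume that $\Sigma\cap\bP(B)$ has no $k$-points. Choose a two-dimensional subspace $\Pi\subseteq B\cap V_8$. It is anisotropic for $Q$, so $\bP(\Pi)\cap\Sigma$ is a closed point of degree 2. The orthogonal complement of $\Pi$ in $V_8$ has dimension 6, and thus meets a four-dimensional isotropic subspace in a nonzero vector $w$. Then $[w]\in\Sigma(k)$, so $w\notin B$. The space $\Pi$ is tangent to $Q$ at $w$, and hence lies in the affine tangent space $\hat T_w$ to $\Sigma$.

The intersection $B\cap\hat T_w$ has dimension at least $10+11-16=5$. It embeds into
$$
\hat T_w/kw\simeq\wedge^2E,
$$
and a vector in $B\cap\hat T_w$ is a pure spinor exactly when its image is decomposable. We obtain subspaces $\Pi\subset A\subset\wedge^2E$, with $\dim A=5$, such that
\begin{itemize}
\item $\Gr(2,E)\cap\bP(A)$ has no $k$-points,
\item $Z:=\Gr(2,E)\cap\bP(\Pi)$ is a closed point of degree 2.
\end{itemize}
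The second statement holds scheme-theoretically, because the Grassmannian is an intersection of quadrics.

Let $K$ be the function field of the Grassmannian of five-dimensional subspaces of $\wedge^2E$ containing $\Pi$, and $A_K$ the generic such subspace. By Bertini's theorem, $\Gr(2,E)\cap\bP(A_K)$ is a smooth curve containing $Z$. It is geometrically connected, of genus one and degree 5. The divisor class $H-2Z$ has degree one, so it contains a $K$-point by Riemann--Roch. Specializing $A_K$ to $A$ gives a $k$-point, a contradiction.
\end{proof}

\subsection*{The Grassmannian of lines}

\begin{prop}
\label{prop:gr}
If a section of $\Sigma_D$ by at most two hyperplanes has a point of odd degree, then it has a $k$-point.
\end{prop}

\begin{proof}
If $D$ is split, then $\Sigma_D$ contains a plane defined over $k$, and this plane meets the two hyperplanes in a $k$-point. Otherwise, $D$ remains a division algebra over every extension of odd degree. The hyperplanes correspond to two quadratic forms on $M$, which have a nontrivial common zero over such an extension. By the Amer--Brumer theorem, they have one over $k$.
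\end{proof}

\subsection*{The positive part of Theorem~\ref{thm:main}}
Let $X$ be a Mukai variety with $n\ge4$ and $7\le g\le10$, carrying a zero-cycle of degree one. By Proposition~\ref{prop:descent} and Lemma~\ref{lemm:split}, it is a linear section of the split $\Sigma_g$, or of some $\Sigma_D$ if $g=8$. We find a $k$-point as follows:
\begin{itemize}
\item for $g=7$, the codimension is at most 6, and Proposition~\ref{prop:spin} applies,
\item for $g=8$ and $n\ge6$, it is at most 2, and Proposition~\ref{prop:gr} applies,
\item for $g=9$, it is at most 2, and Proposition~\ref{prop:lg} applies,
\item for $g=10$, it is at most 1, and we intersect with a line of $\Sigma_{10}$ defined over $k$. \qed
\end{itemize}

\begin{rema}
\label{rema:12}
For threefolds of genus 12, \eqref{eqn:S} follows from known constructions. The embedding into $\Gr(3,7)$, and hence the defining net of skew forms, exists over $k$ \cite{KP-Mukai}. The projectivized net parametrizes the conics on $X$, a form corresponding to the subspaces that contain its kernel. Double projection from a general $k$-conic maps $X$ birationally onto a smooth quadric \cite[Section 4.4]{IP}. It remains to apply Springer's theorem and the Lang--Nishimura lemma.
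\end{rema}

\section{Examples of genus 8 and 9}
\label{sect:89}

\subsection*{Smoothing}
In each example, we first write down a possibly degenerate system of equations, which vanishes at a cubic point and has no rational solutions. We then deform it, keeping the cubic point.

\begin{lemm}
\label{lemm:smooth}
Let $\Sigma$ be a smooth projective variety over $\bQ$, let $Z\subset\Sigma$ be finite and reduced, and let $\cL_1,\ldots,\cL_c$, $c\le\dim\Sigma$, be line bundles with all $\cI_Z\otimes\cL_i$ globally generated. Put
$$
T=\bigoplus_iH^0(\Sigma,\cI_Z\otimes\cL_i).
$$
\begin{enumerate}
\item If some $s\in T\otimes\bQ_p$ has no zeros in $\Sigma(\bQ_p)$, then some element of $T$ defines a smooth complete intersection without $\bQ_p$-points.
\item If some $s\in T$ has no zeros in $\Sigma(\bQ)$, then some element of $T\otimes\bQ(t)$ defines a smooth complete intersection without $\bQ(t)$-points.
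\end{enumerate}
If $c=1$ and $\cL_1=\cL^{\otimes2}$, the same holds with double covers $w^2=s$ in place of zero loci.
\end{lemm}

\begin{proof}
Smoothness holds on a dense Zariski open subset of $T$. Since $\Sigma(\bQ_p)$ is compact, having no $\bQ_p$-points is an open condition on $T\otimes\bQ_p$. This proves (1). For (2), choose $s'\in T$ defining a smooth variety and take $(1-t)s+ts'$. A $\bQ(t)$-point would specialize to a $\bQ$-point at $t=0$.
\end{proof}

All resulting varieties contain $Z$. In our applications they have geometric Picard rank one, by the Lefschetz theorem.

From now on,
$$
F=\bQ(\zeta_7+\zeta_7^{-1})
$$
is the cyclic cubic field of conductor 7, and $\sigma$ generates its Galois group. The prime 3 is inert in $F$. Thus $\hat F:=F\otimes\bQ_3$ is a field, with residue field $\bF_{27}$.

\subsection*{Genus 8}

\begin{prop}
\label{prop:8}
For $n=3,4,5$, there is a Mukai variety of genus $8$ and dimension $n$ over $\bQ$ with an $F$-point and no $\bQ_3$-points.
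\end{prop}

\begin{proof}
Let $D$ be the quaternion algebra over $\bQ$ with
$$
i^2=-1,\qquad j^2=-3,\qquad ij=-ji,
$$
and let $x\mapsto x^*$ be its conjugation. It is a division algebra over $\bQ_3$, and hence over $\hat F$. Put $M=D\otimes F$, with $\sigma$ acting on the second factor. For a basis $a_1,a_2,a_3$ of $F$, the quadratic forms
\begin{equation}
\label{eqn:h}
h_r(x)=\Tr_{F/\bQ}\big(a_r\,\Trd(x^*\sigma(x))\big),\qquad r=1,2,3,
\end{equation}
belong to $\cH$.

Over $F$, the module $M$ is the direct sum of three $D_F$-lines, permuted cyclically by $\sigma$. The forms $h_r$ vanish on each summand. The three summands make up a closed point $Z\in\Sigma_D$ with residue field $F$. Geometrically, they give a decomposition of $W$ into three planes, with Pl\"ucker vectors $\eta_1,\eta_2,\eta_3$. The Pl\"ucker equations for $\sum\lambda_r\eta_r$ are
$$
\lambda_1\lambda_2=\lambda_1\lambda_3=\lambda_2\lambda_3=0.
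$$
So the span of $Z$ meets $\Sigma_D$ in the scheme $Z$, and $\cI_Z(1)$ is globally generated.

We claim that the $h_r$ have no common zero $x\neq0$ in $M\otimes\bQ_3=D\otimes\hat F$. Such a zero would satisfy
$$
x^*\sigma(x)+\sigma(x)^*x=0.
$$
The element $j$ is a uniformizer of $D\otimes\hat F$. Multiplying $x$ on the right by a power of $j$, we may assume that $x$ is a unit of the maximal order. Let $\xi\neq0$ be its image in the residue field $\bF_{27}(i)$. There, $\sigma$ generates the Galois group over $\bF_3(i)$, and
$$
\xi^*\sigma(\xi)=-\sigma(\xi^*)\xi.
$$
Taking norms to $\bF_3(i)$ gives $\Nm(\xi^*)\Nm(\xi)=-\Nm(\xi^*)\Nm(\xi)$, which is impossible.

Now apply Lemma~\ref{lemm:smooth}(1) to
$$
(h_1,h_2,h_3),\qquad(h_1,h_2,h_3,0),\qquad(h_1,h_2,h_3,0,0).
\qedhere
$$
\end{proof}

These varieties have degree 14 and contain a point of degree 3, so they carry zero-cycles of degree one.

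\begin{rema}
Over $\bQ(i)$, the variety $\Sigma_D$ is split and contains a linear $\bP^4$. For $n=4,5$, the examples thus have points over both $\bQ(i)$ and $F$, and are rational over both fields by \cite{KP-Mukai}.

For $n=3$, the degenerate members of the five-dimensional subspace of $\cH$ defining $X$ form a cubic threefold $Y$ over $\bQ$, geometrically birational to $X$ \cite{Kuz}. It is Pfaffian over $\bQ(i)$, so it has a point over that field by \cite[Theorem 1.4]{AS}. The secant construction then gives $Y(\bQ)\neq\emptyset$. In particular, the example does not produce a counterexample for cubics.
\end{rema}

\subsection*{Genus 9}
Proposition~\ref{prop:lg} does not extend to three hyperplanes:

\begin{prop}
\label{prop:9}
There is a smooth prime Fano threefold of genus $9$ over $\bQ$ with an $F$-point and no $\bQ_3$-points.
\end{prop}

\begin{proof}
Let $(W_2,\psi_2)$ and $(W_4,\psi_4)$ be the standard symplectic spaces of dimension 2 and 4, with their standard lattices. Equip $W=W_2\oplus W_4$ with the form $3\psi_2\oplus\psi_4$. Let $V_5\subset\wedge^2W_4$ be the kernel of $\psi_4$, and
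$$
Q=\LGr(2,W_4)\subset\bP(V_5).
$$
This quadric has smooth reduction modulo 3. Direct sums of Lagrangians give an embedding $\bP^1\times Q\subset\LGr(3,W)$.

For a Lagrangian $\Lambda\subset W\otimes\bQ_3$, let $\xi(\Lambda)$ be the component of its Pl\"ucker vector in $W_2\otimes\wedge^2W_4$. We claim that $\xi(\Lambda)$ is a nonzero element of $W_2\otimes V_5$, and that its reduction in $\bP(W_2\otimes V_5)(\bF_3)$ lies on $\bP^1\times Q$.

If $\Lambda\cap W_4$ is a plane, then $\Lambda$ is a direct sum, and the claim is clear. Otherwise,
$$
\Lambda=\langle v,\ e_1+u_1,\ e_2+u_2\rangle,\qquad u_1,u_2\in v^\perp\subset W_4,\qquad\psi_4(u_1,u_2)=-3,
$$
where $v\in W_4$ is primitive and $e_1,e_2$ is the standard basis of $W_2$. Up to sign,
$$
\xi(\Lambda)=e_1\otimes(v\wedge u_2)-e_2\otimes(v\wedge u_1).
$$
The map $u\mapsto v\wedge u$ identifies the unimodular rank two lattice in $v^\perp/v$ with a saturated sublattice of $V_5$, which defines a line on $Q$. In a basis of this lattice, $\xi(\Lambda)$ is a $2\times2$ matrix whose determinant has odd valuation. The valuation is still odd after scaling the matrix to be integral and primitive. Its reduction therefore has rank one, which proves the claim.

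All smooth quadrics in $\bP^4$ over $\bF_3$ are projectively equivalent. We may thus assume that the reduction of $Q$ is
$$
x_0^2+x_1^2+x_2^2+x_4^2+x_3(x_2-x_4)=0.
$$
With coordinates $(s:t)$ on $\bP^1$, consider the bilinear forms
\begin{equation}
\label{eqn:bil}
tx_0-sx_1,\qquad tx_2-sx_3,\qquad tx_3-sx_4.
\end{equation}
Their common zeros have $x=(as:at:bs^2:bst:bt^2)$, and such a point lies on $Q$ when
$$
(s^2+t^2)\,a^2+(s^4+s^3t-st^3+t^4)\,b^2=0.
$$
For $s,t\in\bF_3$ the left side equals $(s^2+t^2)(a^2+b^2)$, so there are no $\bF_3$-points. There is an $\bF_{27}$-point $z$, given by
$$
s^3=s-1,\qquad t=a=1,\qquad b=s^2.
$$
Indeed, the left side becomes $s^2+1+s^8$, and $s^8=(s^2-s)^2=-(s^2+1)$.

By Hensel's lemma and weak approximation on the Weil restriction of $(\bP^1\times Q)_F$, we can lift $z$ to an $F$-point whose three conjugate Lagrangians are pairwise transverse. Let $Z$ be the corresponding closed point of $\LGr(3,W)$. Three pairwise transverse three-dimensional subspaces of $\bar W$ have the form $\ell\otimes\bar\bQ^3\subset\bar\bQ^2\otimes\bar\bQ^3$. They lie on a twisted cubic, which is a scheme-theoretic linear section of $\Gr(3,6)$. Hence $\cI_Z(1)$ is globally generated.

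The coordinates of $z$ in $W_2\otimes V_5$ include $1,s,s^2$. So evaluation at $Z$ maps the $\bZ_3$-lattice of linear forms onto the ring of integers of $\hat F$. It follows that the forms \eqref{eqn:bil} lift to forms over $\bZ_3$ vanishing at $Z$. Composing them with $\xi$, we obtain three sections of $\cI_Z(1)$ over $\bQ_3$. By the claim, they have no common zero in $\LGr(3,W)(\bQ_3)$. We conclude by Lemma~\ref{lemm:smooth}(1).
\end{proof}

This threefold has degree 16, so it also carries a zero-cycle of degree one.

\section{Examples of small genus}
\label{sect:small}

\subsection*{Choosing the points}
For $g\le5$, let $Z\in\bP(F)=\bP^2$ be the closed point formed by the three primitive idempotents of $F\otimes\bar\bQ$. The norm form $\Nm(y)$, $y\in F$, vanishes at $Z$. In any projective space containing this plane, $\cI_Z(d)$ is globally generated for $d\ge2$.

For $g=4$, we work in $\bP(F\oplus\bQ^n)$, with coordinates $(y,x_1,\ldots,x_n)$, and add to $Z$ the quadratic point
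$$
y=0,\qquad x_1^2+x_2^2=x_3=\cdots=x_n=0.
$$
The five geometric points are linearly independent, so their ideal sheaf is again generated by quadrics.

For $g=6$, let $Z\in\Gr(2,5)$ be a general closed point with residue field $F$, and $\eta_1,\eta_2,\eta_3$ the Pl\"ucker vectors of its geometric points. The three products $\eta_r\wedge\eta_s$, $r<s$, are linearly independent. Indeed, this is an open condition, and it holds for
$$
e_1\wedge e_2,\qquad e_3\wedge e_4,\qquad(e_1+e_3)\wedge e_5.
$$
As in genus 8, the plane $\langle Z\rangle$ meets $\Gr(2,5)$ in the scheme $Z$, and $\cI_Z(1)$ is globally generated.

In all cases, a variety of degree $2g-2$ containing $Z$ has a zero-cycle of degree one. It remains to supply equations as in Lemma~\ref{lemm:smooth}.

\subsection*{Arbitrary dimension}
Let $n\ge3$. Each of the following systems vanishes on $Z$ and has no solutions over $\bQ$.
\begin{itemize}
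\item $g=2$. Take $w^2=-f$ over $\bP^n$, where $f$ is the sum of the squares of a basis of $H^0(\cI_Z(3))$. The form $f$ is positive at all rational points.
\item $g=3$. Take the sum of the squares of a basis of $H^0(\cI_Z(2))$ on $\bP^{n+1}$.
\item $g=4$. Take $x_1^2+\cdots+x_n^2=\Nm(y)=0$.
\item $g=5$. Two general conics $q_2,q_3$ through $Z$ meet in $Z$ and in one rational point. Choose a conic $q_1$ through $Z$ which is positive at that point, and take
$$
q_1(y)+x_0^2+\cdots+x_n^2=q_2(y)=q_3(y)=0.
$$
\item $g=6$. Let $q$ be the sum of the squares of seven linear forms defining $\langle Z\rangle\subset\bP^9$. It is positive at all rational points of $\Gr(2,5)$. For $n=6$, take $w^2=-q$. For $n\le5$, take $q$ together with $5-n$ zero sections of $\cI_Z(1)$.
\end{itemize}
Lemma~\ref{lemm:smooth}(2) gives counterexamples to \eqref{eqn:S} over $\bQ(t)$. Together with Proposition~\ref{prop:8}, this completes the proof of Theorem~\ref{thm:main}. \qed

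\subsection*{Threefolds over $\bQ$}
The forms $x_1^2+x_2^2+3x_3^2$ and $\Nm(y)+3z^3$ are anisotropic over $\bQ_3$, and $-1$ is not a square there. The quadrics $h_1,h_2,h_3$ of \eqref{eqn:h} have no common zero in $\bP(M)(\bQ_3)$, and they vanish at $Z\in\bP(1\otimes F)\subset\bP(M)$. Thus the following systems have no solutions over $\bQ_3$.
\begin{itemize}
\item $g=2$. Take $w^2=-(\Nm(y)+3z^3)^2$.
\item $g=3$. Restrict $h_1^2+h_2^2+3h_3^2$ to a $\bP^4\subset\bP(M)$ containing $Z$.
\item $g=4$. Take $x_1^2+x_2^2+3x_3^2=\Nm(y)=0$.
\item $g=5$. Restrict $h_1,h_2,h_3$ to a $\bP^6\subset\bP(M)$ containing $Z$.
\end{itemize}

For $g=6$, a general $\bP^3$ containing $\langle Z\rangle$ meets $\Gr(2,5)$ transversally in five points. So the projection from $\langle Z\rangle$,
$$
\Gr(2,5)\dashrightarrow\bP^6,
$$
has degree 2. By Hilbert's irreducibility theorem, there is such a $\bP^3$ over $\bQ$ which meets $\Gr(2,5)$ in $Z$ and a closed point with quadratic residue field $F'$. Let $\ell_1,\ldots,\ell_6$ be its equations. Choose a prime $p$ inert in the cyclic sextic field $FF'$, and an anisotropic quaternary quadratic form $\varphi$ over $\bQ_p$. Then
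$$
\varphi(\ell_1,\ell_2,\ell_3,\ell_4)=\ell_5=\ell_6=0
$$
has no solutions in $\Gr(2,5)(\bQ_p)$.

Lemma~\ref{lemm:smooth}(1) applies in all five cases. Together with Propositions~\ref{prop:8} and \ref{prop:9}, this proves Theorem~\ref{thm:three}. \qed

\begin{rema}
\label{rema:dp}
Consider Fano varieties of geometric Picard rank one, dimension $n\ge4$ and Fano index at least $n-1$. Property \eqref{eqn:S} is classical for Severi--Brauer varieties, quadrics and intersections of two quadrics. Del Pezzo varieties of degree 1 always have a rational point, the base point of $|H|$. Those of degree 5 are rational for $n\le5$ \cite{KP-Fano}, and a form of $\Gr(2,5)$ with a zero-cycle of degree one is split. In degree 2, \eqref{eqn:S} fails: use the construction over $\bQ(t)$ for $g=2$, with $\cI_Z(2)$ in place of $\cI_Z(3)$. This leaves the cubics.
\end{rema}

\end{document}
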